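# Flat Gauduchon connections on Lie groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vezzoni, Yang and Zheng proved that a left-invariant Hermitian structure with a flat Gauduchon connection, other than the Chern or Bismut connection, is Kähler if the complex dimension is 2 or if there is a left-invariant parallel frame. We give a short self-contained proof. The new point is that a non-Kähler example of dimension 2 would give a unitary representation of the affine algebra of the line that is nonzero on the commutator, which is impossible. A short further argument removes both extra hypotheses, recovering a result of Lafuente and Stanfield without their second-order computations.

## 1. Introduction

Let $\nabla^c$ and $\nabla^b$ be the Chern and Bismut connections of a Hermitian manifold. The Gauduchon connections are $\nabla^s=(1-\frac s2)\nabla^c+\frac s2\nabla^b$, for $s\in\mathbb R$.

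**Theorem A** ([VYZ, Theorems 1.2 and 1.3]). *Let $G$ be a connected Lie group of real dimension $2n$ with a left-invariant Hermitian structure $(J,g)$. Suppose that $\nabla^s$ is flat for some $s\ne0,2$.*

1. *If $n=2$, then $g$ is Kähler.*
2. *If $G$ has a left-invariant $\nabla^s$-parallel frame, then $g$ is Kähler and $G$ is abelian.*

Question 1.1 of [VYZ] asks whether the extra hypotheses are needed for $g$ to be Kähler. They are not.

**Theorem B** (a case of [LS, Corollary 3.2]). *In every dimension, a left-invariant Hermitian structure with $\nabla^s$ flat for some $s\neq0,2$ is Kähler.*

**Previous proofs.** The proof in [VYZ] starts from torsion identities of Yang and Zheng [YZ] and solves them for the $(0,1)$-derivatives of the torsion. For part 1, it computes connection coefficients and structure constants in an adapted frame, reduces to $s=\frac27(3\pm\sqrt2)$, and excludes these values by a further computation. Part 2 is split into the cases $n=2$, $s\ne1$ and $s=1$. The last case uses an induction and a linear algebra result from an earlier paper.

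The strongest known result is that of Lafuente and Stanfield [LS]. It covers all Hermitian manifolds with a cocompact symmetry group, and it allows Kähler-like curvature in place of flatness. Their proof computes second covariant derivatives of the torsion and leads to a $4\times4$ linear system whose determinant has degree 20 in $s$. The value $s=1$ needs a separate argument, due to Zhao and Zheng [ZZ].

**What is new.** The statements are known, and the contribution is the proof.

- Theorem A follows from two lemmas, with no adapted frames and no exceptional values of $s$. The only result quoted is the first Bianchi identity.
- Lemma 1 is known: part (a) is [ZZ, Lemma 2], which refines identities in [YZ], and part (b) is in [YZ, Proposition 1.8]. We prove both from scratch. Part 2 of Theorem A follows from them at once.
- Lemma 2 is the new step. It is a short trace argument that replaces the frame computation of [VYZ] and, for Lie groups, the second-order computation of [LS]. We never solve for the $(0,1)$-derivatives of the torsion.

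Sections 2 and 3 contain the whole proof of Theorem A. Section 4 proves Theorem B. We do not reprove the results of [LS] for metrics that are not left-invariant.

## 2. Two consequences of the Bianchi identity

In this section the Hermitian manifold is arbitrary. The letters $x,y,z,u,v$ denote vectors of type $(1,0)$. Extend $g$ complex bilinearly and put $\langle x,y\rangle=g(x,\bar y)$.

The Chern torsion $T^c$ vanishes on pairs $(x,\bar y)$, and $T^c(x,y)$ has type $(1,0)$. We write it as a skew-symmetric product:
$$xy=T(x,y):=\tfrac12T^c(x,y),\qquad A_xy:=xy,\qquad \eta(x):=\operatorname{tr}A_x .$$
The metric is Kähler exactly when $T=0$.

The connection $\nabla=\nabla^s$ is given by $\nabla_xy=\nabla^c_xy-sA_xy$ and $\nabla_{\bar x}y=\nabla^c_{\bar x}y+sA_x^*y$, together with the conjugate formulas. Its torsion $\tau$ is
$$\tau(x,y)=2(1-s)\,xy,\qquad \tau(\bar u,y)=sA_u^*y-s\,\overline{A_y^*u}. \tag{1}$$
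Indeed, these formulas define a Hermitian connection that is affine in $s$. It is $\nabla^c$ for $s=0$, and for $s=2$ its torsion is totally skew-symmetric, so it is $\nabla^b$.

The two components of the second formula in (1) are
$$g(\tau(\bar u,y),z)=-s\langle yz,u\rangle,\qquad \langle\tau(\bar u,y),v\rangle=s\langle y,uv\rangle. \tag{2}$$
We may differentiate these formulas covariantly, since $\nabla$ preserves $g$ and $J$.

**Lemma 1.** *Suppose that $\nabla$ is flat and $s\ne0$. Put $j=x(yz)+y(zx)+z(xy)$.*

*(a) We have $(\nabla_zT)(x,y)=(s-2)\,z(xy)$ and $(1-s)j=0$.*

*(b) If $\eta\equiv0$, then $T=0$.*

*Proof.* For a flat connection, the first Bianchi identity [KN, Ch. III, Theorem 5.3] says
$$\sum_{\rm cyclic}\big\{(\nabla_X\tau)(Y,Z)+\tau(\tau(X,Y),Z)\big\}=0 .$$
By (1), for the triple $(\bar u,x,y)$ this reads
$$2(1-s)\big\{(\nabla_{\bar u}T)(x,y)-\tau(\bar u,xy)\big\}+B(x,y)-B(y,x)=0, \tag{3}$$
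where
$$B(x,y)=(\nabla_y\tau)(\bar u,x)-2s(1-s)A_yA_u^*x-s\,\tau\big(\overline{A_x^*u},\,y\big).$$

(a) Apply $g(\cdot,z)$ to (3). This kills vectors of type $(1,0)$, and (2) gives
$$g(B(x,y),z)=-s\langle(\nabla_yT)(x,z),u\rangle+s^2\langle x(yz),u\rangle .$$
Since $u$ is arbitrary and $s\neq 0$, we get
$$\begin{aligned}(\nabla_xT)(y,z)+(\nabla_yT)(z,x)&=2(1-s)\,z(xy)-s\{x(yz)+y(zx)\}\\&=(2-s)\,z(xy)-sj.\end{aligned} \tag{4}$$
Let $S$ be the cyclic sum of $(\nabla_xT)(y,z)$. Summing (4) cyclically gives $S=(1-2s)j$. The Bianchi identity for $(x,y,z)$ then gives
$$0=2(1-s)\{S-2(1-s)j\}=-2(1-s)j .$$
Subtracting (4) from $S=(1-2s)j$, we obtain
$$(\nabla_zT)(x,y)=(s-2)\,z(xy)+(1-s)j=(s-2)\,z(xy).$$

(b) Apply $\langle\cdot,v\rangle$ to (3). By (2),
$$\langle B(x,y),v\rangle=s\langle x,(\nabla_{\bar y}T)(u,v)\rangle-2s(1-s)\langle A_u^*x,A_y^*v\rangle+s^2\langle A_v^*y,A_x^*u\rangle .$$
Put $Q_{xy}(u,v)=\langle A_u^*y,A_x^*v\rangle-\langle A_u^*x,A_y^*v\rangle$. The result is
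$$\begin{aligned}&2(1-s)\langle(\nabla_{\bar u}T)(x,y),v\rangle+s\langle x,(\nabla_{\bar y}T)(u,v)\rangle-s\langle y,(\nabla_{\bar x}T)(u,v)\rangle\\&\qquad+2s(1-s)\big\{Q_{xy}(u,v)-\langle xy,uv\rangle\big\}+s^2Q_{xy}(v,u)=0.\end{aligned} \tag{5}$$
Take a unitary basis $(e_i)$, set $x=u=e_i$ and $y=v=e_k$, and sum over $i,k$. The terms in the first line become traces of $\nabla\eta$ or their conjugates, so they vanish.

Also $\sum_iA_{e_i}^*e_i=0$, because $\langle z,\sum_iA_{e_i}^*e_i\rangle=-\eta(z)$. Write $|T|^2=\sum|e_ie_k|^2=\sum|A_{e_i}^*e_k|^2$. Then $Q_{xy}(u,v)$ and $\langle xy,uv\rangle$ both sum to $|T|^2$, while $Q_{xy}(v,u)$ sums to $-|T|^2$. Hence $s^2|T|^2=0$. ∎

## 3. Proof of Theorem A

From now on $(J,g)$ is left-invariant on $G$, the connection $\nabla=\nabla^s$ is flat, and $s\ne0,2$. By Lemma 1(b), to prove that $g$ is Kähler it suffices to show that $\eta=0$.

Let $V=\mathfrak g^{1,0}$ be the space of left-invariant $(1,0)$-fields. For $X\in\mathfrak g\otimes\mathbb C$, define $\Gamma_X\in\operatorname{End}V$ by $\Gamma_Xy=\nabla_Xy$. Since $\nabla$ is Hermitian and flat,
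$$\Gamma_{\bar X}=-\Gamma_X^*,\qquad[\Gamma_X,\Gamma_Y]=\Gamma_{[X,Y]} .$$
We have $(\nabla_zT)(x,y)=\Gamma_z(xy)-(\Gamma_zx)y-x(\Gamma_zy)$, so Lemma 1(a) becomes
$$A_{\Gamma_zx}=[\Gamma_z,A_x]+(2-s)A_zA_x. \tag{6}$$

**Lemma 2.** *Suppose that $\lambda\in V^*$ satisfies*
$$\lambda(xy)=0\qquad\text{and}\qquad\lambda(\Gamma_zx)=(2-s)\lambda(z)\lambda(x)$$
*for all $x,y,z\in V$. Then $\lambda=0$.*

*Proof.* Suppose that $\lambda=\langle\cdot,\zeta\rangle$ with $\zeta\neq0$. Put $p=(2-s)|\zeta|^2$, a nonzero real number.

The first hypothesis gives $A_\zeta^*\zeta=0$, so $\tau(\bar\zeta,\zeta)=0$ by (1). The second, with $z=\zeta$, gives $\Gamma_\zeta^*\zeta=p\zeta$, that is, $\nabla_{\bar\zeta}\zeta=-p\zeta$. Therefore
$$[\zeta,\bar\zeta]=\nabla_\zeta\bar\zeta-\nabla_{\bar\zeta}\zeta=p(\zeta-\bar\zeta).$$
Consider the self-adjoint operator $H=\Gamma_\zeta-\Gamma_{\bar\zeta}=\Gamma_\zeta+\Gamma_\zeta^*$. Flatness gives $pH=[\Gamma_\zeta,\Gamma_{\bar\zeta}]=[H,\Gamma_{\bar\zeta}]$, so
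$$p\operatorname{tr}H^2=\operatorname{tr}\big(H[H,\Gamma_{\bar\zeta}]\big)=0 .$$
Thus $H=0$. But $\langle H\zeta,\zeta\rangle=2p|\zeta|^2\neq0$, a contradiction. ∎

In other words, $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ would span a copy of the affine algebra of the line. The trace computation is the classical proof that a finite-dimensional unitary representation of this algebra kills its commutator.

**Proof of part 1.** When $n=2$ we have $xy=\eta(x)y-\eta(y)x$. Indeed, if $e_1e_2=ae_1+be_2$, then $\eta(e_1)=b$ and $\eta(e_2)=-a$. It follows that $\eta(xy)=0$, and then that $A_zA_x=\eta(z)A_x$. The trace of (6) is therefore
$$\eta(\Gamma_zx)=(2-s)\eta(z)\eta(x).$$
Lemma 2 gives $\eta=0$, so $g$ is Kähler. ∎

**Proof of part 2.** Here all left-invariant fields are parallel, so $\Gamma=0$. Then (6) gives $A_x^2=0$, hence $\eta(x)=\operatorname{tr}A_x=0$, and $g$ is Kähler. Now $\tau=0$, so $[X,Y]=\nabla_XY-\nabla_YX=0$ for all $X,Y\in\mathfrak g$. As $G$ is connected, it is abelian. ∎

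The same argument gives the reformulation [VYZ, Theorem 1.4]. On any Hermitian manifold, suppose that $\nabla^s$ is flat with parallel torsion and $s\neq0,2$. Then $\nabla T=0$ by (2), so Lemma 1 gives in turn $A_x^2=0$, $\eta=0$ and $T=0$. The metric is thus flat Kähler, and if it is complete the universal cover is $\mathbb C^n$.

## 4. All dimensions: proof of Theorem B

We keep the notation of Section 3 and again show that $\eta=0$. We use two textbook facts about a finite-dimensional complex Lie algebra $L$ [H, §§4.1 and 4.3].

- *Cartan's criterion.* If $\operatorname{tr}(\operatorname{ad}z\operatorname{ad}w)=0$ for all $z\in L$ and $w\in[L,L]$, then $L$ is solvable.
- *Lie's theorem.* If $L$ is solvable, the operators $\operatorname{ad}x$ are all upper triangular in a common basis.

**The case $s\ne1$.** By Lemma 1(a), $j=0$. So the product $xy$ is a Lie bracket on $V$, with $\operatorname{ad}x=A_x$. Let $D$ be the span of all products.

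The form $\eta$ vanishes on $D$, since $\eta(xy)=\operatorname{tr}[A_x,A_y]=0$. Applying (6) to a vector $y$ shows that $\Gamma_z(xy)\in D$. So for $w\in D$ the trace of (6) gives
$$(2-s)\operatorname{tr}(A_zA_w)=\eta(\Gamma_zw)=0 .$$
By Cartan's criterion and Lie's theorem, the $A_x$ are simultaneously triangular. Their diagonal entries are linear forms in $x$ that vanish on $D$. Let $\lambda_1,\dots,\lambda_r$ be the distinct ones, with multiplicities $m_1,\dots,m_r\ge 1$.

Multiply (6) by $A_x^k$ and take the trace. The commutator contributes nothing, so
$$\sum_{a=1}^r m_a\,\lambda_a(x)^k\,\big\{\lambda_a(\Gamma_zx)-(2-s)\lambda_a(z)\lambda_a(x)\big\}=0\qquad(k=0,1,2,\dots).$$
For $x$ outside finitely many hyperplanes, the numbers $\lambda_a(x)$ are distinct. By Vandermonde's determinant, each expression in braces vanishes for such $x$, and hence for all $x$ by continuity. Lemma 2 now gives $\lambda_a=0$ for every $a$. Thus $\eta=\sum m_a\lambda_a=0$.

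**The case $s=1$.** Here $\eta=0$ holds on any Hermitian manifold with $\nabla^1$ flat [ZZ, Proposition 1]. The following argument starts from the same identity as [ZZ] and is shorter.

For $s=1$, equation (5) shows that $Q_{xy}(u,v)$ is skew in $u,v$. Setting $x=u$ and $y=v$ in $Q_{xy}(u,v)+Q_{xy}(v,u)=0$ and taking real parts gives
$$|A_u^*v|=|A_v^*u| .$$
Fix $u$, and consider the skew bilinear form $\omega(x,y)=\langle xy,u\rangle=\langle y,A_x^*u\rangle$. By the last equality, its kernel is
$$N=\{x:A_x^*u=0\}=\ker A_u^*.$$
The equation $Q_{xy}(u,u)=0$ says that $\omega(x,A_u^*y)+\omega(A_u^*x,y)=0$. So $A_u^*$ vanishes on $N$ and induces an element of the symplectic Lie algebra of $(V/N,\omega)$. Such elements are traceless, so $\eta(u)=\overline{\operatorname{tr}A_u^*}=0$.

In both cases Lemma 1(b) shows that $g$ is Kähler. ∎

## References

Numbered statements are cited from the arXiv versions.

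[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

[LS] R. A. Lafuente and J. Stanfield, *Hermitian manifolds with flat Gauduchon connections*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 25 (2024), 2241–2258; arXiv:2204.08170.

[VYZ] L. Vezzoni, B. Yang and F. Zheng, *Lie groups with flat Gauduchon connections*, Math. Z. 293 (2019); arXiv:1805.04719.

[YZ] B. Yang and F. Zheng, *On compact Hermitian manifolds with flat Gauduchon connections*, Acta Math. Sin. (Engl. Ser.) 34 (2018); arXiv:1709.02530.

[ZZ] Q. Zhao and F. Zheng, *On Gauduchon Kähler-like manifolds*, J. Geom. Anal. 32 (2022); arXiv:2108.08181.
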